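\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\DeclareMathOperator{\Pic}{Pic}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\heading}[1]{\medskip\noindent\textbf{#1.}}

\begin{document}

\title{Currents on Berkovich K3 Surfaces from a Linear Recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Filip's theorem that a hyperbolic automorphism of a non-archimedean K3 surface has expanded and contracted positive currents whose product is a non-zero invariant measure.
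The local potentials are produced by one scalar linear recurrence.
\end{abstract}

\maketitle

\noindent\hrulefill
\tableofcontents
\noindent\hrulefill

\section{Introduction}

A natural way to find a current scaled by a map is to pull back a positive form many times and normalize.
If the class of the form is an eigenvector, Tate's telescoping argument shows that the potentials converge uniformly, and the limit is positive for free.
For a hyperbolic surface automorphism the expanded class has square zero, so it is never ample and the argument does not apply as it stands.
Our aim is to show that it does apply once the eigenvalue equation is replaced by the Cayley--Hamilton identity.

Over the complex numbers, the currents of a K3 automorphism were constructed by Cantat \cite{Cantat}, and more general constructions are due to Diller--Favre \cite{DillerFavre} and Dinh--Sibony \cite{DinhSibony}.
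Filip \cite{Filip} treated K3 surfaces over non-archimedean fields, using the forms and currents on Berkovich spaces of Chambert-Loir \& Ducros \cite{CLD}.
Irokawa \cite{Irokawa} later showed that, in a degenerating family, Cantat's measures converge to Filip's.

\subsection{Context and results}

\mbox{}

\heading{Main results}
Theorem~\ref{thm:convergence} and Corollary~\ref{cor:measure} together give the main theorem of \cite{Filip}.
The assumption made there that the residue characteristic is zero is not needed.

\begin{theorem*}
Let $X$ be a projective K3 surface over a complete non-archimedean valued field $K$, with Berkovich analytification $X^{an}$.
Let $f$ be an automorphism of $X$ such that $f^*$ has an eigenvalue $\lambda>1$ on $\Pic(X)\otimes\bR$.
\begin{enumerate}
\item The space $X^{an}$ carries closed positive $(1,1)$-currents $\eta_+,\eta_-$ with continuous local potentials, such that $f^*\eta_\pm=\lambda^{\pm1}\eta_\pm$.
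\item Their product $\mu=\eta_+\wedge\eta_-$ is a non-zero $f$-invariant positive measure.
\item Both $\eta_+\wedge\eta_+$ and $\eta_-\wedge\eta_-$ vanish.
\end{enumerate}
\end{theorem*}

\heading{The idea}
Let $\omega$ be a positive curvature form of a very ample line bundle, and let $\sum a_it^i$ be the characteristic polynomial of $f^*$ on $\Pic(X)$.
Then $\sum a_i(f^i)^*\omega=d'd''u$ for one bounded function $u$.
The polynomial is monic, so on a small open set we can choose potentials $\psi_n$ for the first few forms $(f^n)^*\omega$ and \emph{define} all the others by
\[
	\sum_i a_i\,\psi_{n+i}=u\circ f^n .
\]
The right-hand side is bounded and $\lambda$ is the only root outside the closed unit disc, so $\lambda^{-n}\psi_n$ converges uniformly.
Existence, positivity, continuity of potentials and the scaling property all come from this one limit.

\heading{Relation to earlier proofs}
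The proof in \cite[\S5.6]{Filip}, which follows \cite{Cantat}, lifts $f$ to a torus bundle built from a basis of $\Pic(X)$ and finds a homogeneous potential there by a fixed point theorem.
Positivity then requires a second convergence theorem, with estimates on transition functions, after which the current is brought down to $X^{an}$ along local sections.

The usual complex-analytic proof has no torus bundle, but it has the same two stages.
One first corrects a form in the eigenclass by Tate's series.
One then shows that the result is positive, either by following the potentials of a whole basis of cohomology under iteration, as in \cite{DinhSibony}, or by compactness of positive currents, as in \cite[\S5]{YugangZhang}.

The proof below has one stage.
It uses a single metrized line bundle and its pullbacks, and works on an open set that is never moved by the dynamics.
It needs no metric on the eigenclass, no fixed point theorem and no compactness of currents.

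Several ingredients are borrowed.
Tate's argument for metrics is due to Zhang \cite{Zhang}.
Polynomials that annihilate $f^*$ on the Picard group were used to build canonical heights by Kawaguchi--Silverman \cite{KS}, and canonical metrics for polarized maps by Yuan--Zhang \cite{YZ} and Carney \cite{Carney}.
The linear algebra in Lemma~\ref{lem:spectrum} is classical, and the total masses are computed by intersection numbers, as in \cite{Cantat,Filip}.
The step that we have not seen elsewhere is to use the polynomial to define the local potentials.

\subsection{Paper outline}

Section~\ref{sec:general} states the standard facts that we use, none of which involves dynamics on $X^{an}$, and proves two elementary lemmas.
Section~\ref{sec:currents} proves the theorem and ends with an example.

\heading{Some conventions}
The analytification of $f$ is again denoted $f$, and the group law of $\Pic(X)$ is written additively.
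Numbered references to \cite{CLD} are to its first arXiv version.

\section{General constructions}
\label{sec:general}

We first describe the action of $f$ on the Picard group, then recall what is needed about forms and currents.
We end with the only estimate in the paper.

\subsection{The Picard group}

Over any field, the Picard group of a projective K3 surface is free abelian of finite rank $\rho$, and the intersection form is non-degenerate of signature $(1,\rho-1)$; see \cite[Ch.~1, Prop.~2.4]{Huybrechts}.
The map $f^*$ is an isometry of this lattice.

\begin{lemma}[The spectrum]
\label{lem:spectrum}
There is an $f^*$-invariant splitting
\[
	\Pic(X)\otimes\bR=\bR v_+\oplus\bR v_-\oplus W
\]
in which $f^*v_\pm=\lambda^{\pm1}v_\pm$, $v_\pm^2=0$, and $W$ is negative definite and orthogonal to $v_\pm$.
In particular, $f^*$ and its inverse each have $\lambda$ as a simple eigenvalue, and their other eigenvalues have modulus at most $1$.
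\end{lemma}

\begin{proof}
An isometry of a non-degenerate form is conjugate to the transpose of its inverse, so $\lambda^{-1}$ is also an eigenvalue.
Choose eigenvectors $v_\pm$.
From $v_\pm^2=\lambda^{\pm2}v_\pm^2$ we get $v_\pm^2=0$.
A form of signature $(1,\rho-1)$ has no totally isotropic plane, so the span of $v_\pm$ has signature $(1,1)$.
Its orthogonal complement $W$ is therefore negative definite, and $f^*$ acts on $W$ with eigenvalues of modulus $1$.
\end{proof}

\subsection{Differential forms on Berkovich spaces}

The space $X^{an}$ is compact.
A function on it is \emph{smooth} if it is locally of the form $\Phi(\log|\xi_1|,\dots,\log|\xi_k|)$, with $\Phi$ of class $C^\infty$ and the $\xi_i$ invertible analytic functions.
Its image under $d'd''$ is a smooth $(1,1)$-form, which is positive when $\Phi$ is convex.
Automorphisms of $X$ act on forms and currents, preserving positivity, products and integrals, and commuting with $d'd''$.

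\subsubsection{Curvature forms}
A metric on a line bundle is smooth if $-\log\norm{s}$ is smooth for every nowhere vanishing local section $s$.
The forms $d'd''(-\log\norm{s})$ then glue to the curvature form, which is additive under tensor products and compatible with pullbacks.
If $\omega,\omega'$ are curvature forms of smooth metrics on $L,L'$, then by \cite[Prop.~6.4.3]{CLD}
\begin{equation}
	\label{eqn:degree}
	\int_{X^{an}}\omega\wedge\omega'=L\cdot L'.
\end{equation}

\subsubsection{A positive curvature form}
\label{sssec:positive}
A very ample line bundle $L$ has a smooth metric with positive curvature, given by the usual regularized maximum.
Namely, take generating sections $s_0,\dots,s_N$ and a compactly supported smooth probability density $\theta$ on $\bR^{N+1}$, and set
\[
	-\log\norm{s}:=\int_{\bR^{N+1}}\max_i\big(\log|s_i/s|+h_i\big)\,\theta(h)\,dh .
\]
Near a point $x$, the indices with $s_i(x)=0$ never achieve the maximum, and the integral is a smooth convex function of the remaining $\log|s_i/s|$.

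\subsubsection{Limits and products}
\label{sssec:limits}
Let $\alpha_n$ be smooth positive $(1,1)$-forms on $X^{an}$.
Say that they \emph{converge with potentials} if every point has a neighborhood on which $\alpha_n=d'd''g_n$, for smooth functions $g_n$ that converge uniformly.
The $\alpha_n$ then converge weakly to a closed positive current $\alpha$, locally equal to $d'd''(\lim g_n)$.

If $\beta_n\to\beta$ is a second such sequence, then $\alpha_n\wedge\beta_n$ converges weakly to a positive measure, which does not depend on the sequences used to approximate the potentials \cite[Cor.~5.6.5]{CLD}.
This is the \emph{definition} of the product $\alpha\wedge\beta$ that appears in the theorem.\footnote{It depends only on the two currents: on a test function $\chi$ its value is $\lim_n\langle\alpha,\chi\beta_n\rangle$, and also $\lim_n\langle\beta,\chi\alpha_n\rangle$.}
Since $X^{an}$ is compact, the total masses converge as well.

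\subsection{Linear recurrences}

Write $S$ for the shift on sequences, $(S\psi)_n=\psi_{n+1}$, and $\norm{\cdot}_\infty$ for the supremum norm.

\begin{lemma}[Recurrences with bounded error]
\label{lem:recurrence}
Let $P(t)=(t-\lambda)Q(t)$ be monic, with $\lambda>1$ and all roots of $Q$ of modulus at most $1$.
Let $(\psi_n)_{n\geq0}$ be a sequence of functions on a set, each of them bounded.
If the sequence $P(S)\psi$ is uniformly bounded, then $\lambda^{-n}\psi_n$ converges uniformly.
\end{lemma}

\begin{proof}
Suppose that $x$ is a sequence of bounded complex-valued functions and $y=(S-z)x$ with $|z|\leq1$.
Then $\norm{x_{n+1}}_\infty\leq\norm{x_n}_\infty+\norm{y_n}_\infty$, so if $y$ grows at most polynomially, then so does $x$.

The sequence $Q(S)(S-\lambda)\psi$ is bounded.
Removing the linear factors of $Q$ one at a time shows that $\norm{\psi_{n+1}-\lambda\psi_n}_\infty$ grows at most polynomially.
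Dividing by $\lambda^{n+1}$ gives $\sum_n\norm{\lambda^{-n-1}\psi_{n+1}-\lambda^{-n}\psi_n}_\infty<\infty$.
\end{proof}

\section{The currents and the measure}
\label{sec:currents}

In this section we apply Lemma~\ref{lem:recurrence} to local potentials, and then obtain each assertion of the theorem by passing to the limit in an identity between smooth forms.

\subsection{Constructing the currents}

\subsubsection{Setup}
Fix any very ample line bundle $L$, with a smooth metric of positive curvature $\omega$ as in \S\ref{sssec:positive}.
For each integer $n$ put $\omega_n:=(f^n)^*\omega$, which is a positive curvature form of $(f^n)^*L$.
For $n\geq0$ put
\[
	\alpha_n:=\lambda^{-n}\omega_n,\qquad \beta_n:=\lambda^{-n}\omega_{-n}.
\]

\begin{theorem}[Convergence of the pullbacks]
\label{thm:convergence}
The sequences $\alpha_n$ and $\beta_n$ converge with potentials.
Their respective limits $\eta_+$ and $\eta_-$ are closed positive currents with continuous local potentials, and $f^*\eta_\pm=\lambda^{\pm1}\eta_\pm$.
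\end{theorem}

\begin{proof}
Let $P(t)=\sum_{i=0}^{\rho}a_it^i$, with $a_\rho=1$, be the characteristic polynomial of $f^*$ on the lattice $\Pic(X)$.
By Cayley--Hamilton, the line bundle $\sum_ia_i(f^i)^*L$ has a nowhere vanishing global section $s$.
Set $u:=-\log\norm{s}$ for the metric induced from $L$.
Then $u$ is smooth, it is bounded because $X^{an}$ is compact, and $\sum_ia_i\omega_i=d'd''u$.
Pulling back by $f^n$ gives
\begin{equation}
	\label{eqn:forms}
	\omega_{n+\rho}=d'd''(u\circ f^n)-\sum_{i<\rho}a_i\,\omega_{n+i}.
\end{equation}

Any point has an open neighborhood $U$ on which $\omega_i=d'd''\psi_i$ for $0\leq i<\rho$, with $\psi_i$ smooth and bounded.
Define the remaining functions on $U$ by
\begin{equation}
	\label{eqn:potentials}
	\psi_{n+\rho}:=u\circ f^n-\sum_{i<\rho}a_i\,\psi_{n+i}\qquad(n\geq0).
\end{equation}
By \eqref{eqn:forms} and induction, every $\psi_n$ is smooth and bounded and satisfies $d'd''\psi_n=\omega_n$ on $U$.
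By construction $(P(S)\psi)_n=u\circ f^n$, which is bounded by $\norm{u}_\infty$.
Lemma~\ref{lem:spectrum} shows that Lemma~\ref{lem:recurrence} applies, so the potentials $\lambda^{-n}\psi_n$ of $\alpha_n$ converge uniformly on $U$.

The same argument for $f^{-1}$ treats $\beta_n$.
The limits are closed and positive, with continuous potentials, by \S\ref{sssec:limits}.
Finally, let $n\to\infty$ in
\begin{equation}
	\label{eqn:shift}
	f^*\alpha_n=\lambda\,\alpha_{n+1},\qquad f^*\beta_n=\lambda^{-1}\beta_{n-1}
\end{equation}
to get the scaling relations.
\end{proof}

\begin{corollary}[The invariant measure]
\label{cor:measure}
The positive measure $\mu:=\eta_+\wedge\eta_-$ is $f$-invariant and has total mass at least $L^2/2>0$.
Moreover, $\eta_+\wedge\eta_+=\eta_-\wedge\eta_-=0$.
\end{corollary}

\begin{proof}
By \eqref{eqn:shift} we have $f^*(\alpha_n\wedge\beta_n)=\alpha_{n+1}\wedge\beta_{n-1}$.
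By \S\ref{sssec:limits} the left side tends to $f^*\mu$ and the right side to $\mu$.

By \eqref{eqn:degree}, each of $\alpha_n\wedge\alpha_n$ and $\beta_n\wedge\beta_n$ has mass $\lambda^{-2n}L^2$, which tends to $0$.
So the positive measures $\eta_\pm\wedge\eta_\pm$ vanish.

For the mass of $\mu$, use Lemma~\ref{lem:spectrum} to write $L=\ell_++\ell_-+w$ with $\ell_\pm\in\bR v_\pm$ and $w\in W$.
The orbit of $w$ is bounded because $W$ is definite, so \eqref{eqn:degree} gives
\[
	\int_{X^{an}}\omega_n\wedge\omega_{-n}=(f^n)^*L\cdot(f^{-n})^*L=\lambda^{2n}\,\ell_+\cdot\ell_-+O(1).
\]
Dividing by $\lambda^{2n}$ and using $L^2=2\,\ell_+\cdot\ell_-+w^2$ with $w^2\leq0$, we obtain
\[
	\mu(X^{an})=\ell_+\cdot\ell_-=\frac{L^2-w^2}{2}\geq\frac{L^2}{2}. \qedhere
\]
\end{proof}

This completes the proof of the main theorem.

\begin{remark}[On compatibility]
Changing the metric on $L$ by a continuous function $h$ changes the potentials of $\alpha_n$ and $\beta_n$ by $\lambda^{-n}h\circ f^{\pm n}$, which tends to $0$ uniformly.
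So $\eta_\pm$ do not depend on the metric.
The currents of \cite{Filip} are also limits of normalized pullbacks of the curvature of an ample bundle, hence they agree with ours up to scale.
\end{remark}

\subsection{The basic example}

Let $X\subset(\bP^1)^3$ be a smooth surface of degree $(2,2,2)$ with Picard number $3$, and let $f$ be the composition of its three Vieta involutions.
Multiplying the matrices in \cite[\S2.3]{Filip} gives $P(t)=(t+1)(t^2-18t+1)$, so $\lambda=9+4\sqrt5$ and \eqref{eqn:potentials} reads
\[
	\psi_{n+3}=17\psi_{n+2}+17\psi_{n+1}-\psi_n+u\circ f^n .
\]
In the basis given by the three factors, the line $W$ is spanned by $(1,-3,1)$.
For $L=\mathcal{O}(1,1,1)$ we have $L^2=12$ and $w^2=-4/5$, so $\mu$ has total mass $32/5$.

\end{document}
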